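\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Valuations on Weyl fields and orderings of enveloping algebras]
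{Commutativity of valuations on Weyl fields and of orderings of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The value group of a valuation on a skew field need not be abelian. We prove that it is
always abelian for the skew field of fractions of a Weyl algebra $A_n$, and more generally
of an iterated differential polynomial ring over a field. This was known for $n=1$. We then
prove an extension theorem for valuations under central algebraic extensions. We deduce
that for any finite dimensional Lie algebra $\g$ and any ordering of $U(\g)$, the commutator
$ab-ba$ is infinitesimal with respect to $ab$. Thus the graded ring attached to any ordering
of an enveloping algebra is commutative.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper, we study the valuations and the orderings of Weyl algebras and of enveloping
algebras. We show that all valuations of a Weyl algebra have abelian value groups, and that
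in all orderings of an enveloping algebra, multiplication is commutative up to infinitesimals.

Valuations of skew fields with values in arbitrary ordered groups were introduced in \cite{Sch}.
Shtipel'man \cite{Sh} proved that on the first Weyl field, only abelian groups occur. The
subject was taken up in noncommutative real algebraic geometry, where an ordering is studied
through its natural valuation (\cite{LMZ,MZ1,MZ2}). Completing work of Marshall and Zhang,
Vuk\v si\'c \cite{V} classified the valuations of $A_1(\RR)$ with residue field $\RR$, and the
orderings of $A_1(\RR)$. All these valuations are strongly abelian, i.e., their graded rings are
commutative. The results of \cite{Sh,V} concern Gelfand--Kirillov dimension $2$. In dimension
$4$, there already exist ordered noetherian domains with a nonabelian value group
(Example \ref{ex:heis}). To our knowledge, it has remained open whether this can happen for
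$A_n$ with $n\geq 2$, or for the enveloping algebra of a general Lie algebra. For $*$-orderings of
rings containing an imaginary unit, commutativity of the graded ring was proved in \cite{Kl};
that result depends on the involution.

In Section \ref{sect:1}, we recall basic facts on valuations and introduce admissible
valuations. The natural valuation of an ordered skew field is admissible.

In Section \ref{sect:2}, we prove that commutativity of a valuation can be tested on a skew
subfield over which the skew field is generated by successive derivations. The proof uses a
key polynomial in the sense of MacLane \cite{Mac}. It follows that \emph{every valuation on a
Weyl field, or on the enveloping field of a solvable Lie algebra, is abelian, and is strongly
abelian if its residue field is central} (Theorem \ref{thm:weyl}).

Enveloping fields of other Lie algebras need not be Weyl fields (\cite{AOV,Pr}). In the semisimple
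case, they become Weyl fields after an algebraic extension of the center (\cite{GK,Co}). However,
valuations of skew fields do not in general extend to finite extensions (see \cite{Wa}).
In Section \ref{sect:3}, we show that admissible valuations do extend over the algebraic closure
of the center. This is an analogue of Gr\"ater's theorem on central extensions of ordered skew
fields (\cite{Gr}). We use norms and their graded rings as in \cite{TW}, but our skew fields may be
infinite dimensional over their centers, and the value groups are not yet known to be abelian.

In Section \ref{sect:4}, we prove that \emph{for any finite dimensional Lie algebra in
characteristic $0$, every admissible valuation on its enveloping field is strongly abelian}
(Theorem \ref{thm:main}). The reduction to the semisimple case follows the induction on abelian
and Heisenberg ideals which is familiar from the orbit method (see \cite{Dix}).

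In Section \ref{sect:5}, we apply this to orderings. We obtain that \emph{for any ordering of
$U(\g)$, any nonzero $a,b\in U(\g)$ and any integer $N$, one has $N|ab-ba|<|ab|$}
(Theorem \ref{thm:ord}), and we describe all orderings in terms of strongly abelian valuations.

The results on valuations of Weyl fields and on orderings of $U(\g)$ need no further hypothesis.
We do not settle the case of nonadmissible valuations for general $\g$, nor that of orderings of
proper quotients of $U(\g)$ for general $\g$ (see Remark \ref{rem:open}).

\section{Valuations on skew fields: general facts} \label{sect:1}

In this section, we fix notation, define admissible valuations, and show that orderings give
rise to such valuations.

\subsection{Valuations and graded rings}

An ordered group is a group with a total order invariant under left and right multiplication.
We write it multiplicatively. In such a group, $\gamma^n=\delta^n$ with $n\geq 1$ implies
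$\gamma=\delta$. Applying this to $\gamma$ and $\delta\gamma\delta^{-1}$, we see that if
$\gamma^n$ commutes with $\delta$, then so does $\gamma$.

A {\it valuation} on a skew field $D$ is a surjective morphism $v:D^\times\to\Gamma$ onto an ordered
group, such that $v(a+b)\geq\min(v(a),v(b))$; here $v(0)=\infty$. Equality holds if $v(a)\neq v(b)$.
We set
$$
\cO=\{a\,|\,v(a)\geq 1\},\qquad \m=\{a\,|\,v(a)>1\},\qquad \kappa=\cO/\m .
$$
Valuations with the same ring $\cO$ are identified. We do not assume that $v$ is trivial on any
subfield.

The graded ring of $v$ is $\gr D=\bigoplus_{\gamma\in\Gamma}D_{\geq\gamma}/D_{>\gamma}$. We call the
degree of a homogeneous element its {\it value}, and we denote by $\ini(a)$ the initial form of
$a\in D^\times$. The nonzero homogeneous elements of $\gr D$ form a group
$E=D^\times/(1+\m)$, and we have an exact sequence
$$
1\to\kappa^\times\to E\to\Gamma\to 1 .
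$$
We will use the following fact:
\begin{equation} \label{nocancel}
\text{if }\ini(a)\neq\ini(b),\text{ then }v(a-b)=\min(v(a),v(b)).
\end{equation}

\begin{definition}
{\it The valuation $v$ is abelian if $\Gamma$ is abelian. It is strongly abelian if $E$ is abelian,
i.e., if $v(ab-ba)>v(ab)$ for all $a,b\in D^\times$. It has central residue field if
$\kappa^\times$ is central in $E$.}
\end{definition}

For instance, if $D$ is an algebra over a field $k\subset\cO$ and $\kappa=k$, then $v$ has central
residue field.

\subsection{Admissible valuations}

\begin{definition} \label{def:adm}
{\it The valuation $v$ is admissible if:

(a) it has central residue field, and this field has characteristic $0$;

(b) for $x,y\in E$ and $n\geq 1$, the relation $x^ny=yx^n$ implies $xy=yx$.}
\end{definition}

All the properties defined so far are inherited by restrictions to skew subfields.

\begin{lemma} \label{lemma:roots}
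Assume that $v$ has central residue field. Then (b) holds if and only if no commutator
$xyx^{-1}y^{-1}$ in $E$ is a root of unity of $\kappa$ different from $1$.
\end{lemma}

\begin{proof}
If $x^ny=yx^n$, then the values of $x$ and $y$ commute, so $c=xyx^{-1}y^{-1}$ lies in
$\kappa^\times$. Whenever $c\in\kappa^\times$, it is central, and therefore $x^nyx^{-n}=c^ny$.
Both implications follow.
\end{proof}

\subsection{Orderings} \label{sect:ord}

An {\it ordering} of a nonzero ring is a total order, invariant under translations, for which
products of positive elements are positive. An ordering of an Ore domain extends uniquely to its
skew field of fractions. An ordered skew field has a {\it natural valuation}, defined by the
condition that $v(a)\geq v(b)$ iff $|a|\leq N|b|$ for some integer $N$. Its residue ring is
archimedean ordered, hence is a subfield of $\RR$. We refer to \cite{Fu} for these facts.

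\begin{proposition} \label{prop:natural}
The natural valuation of an ordered skew field is admissible.
\end{proposition}

\begin{proof}
The sign is a morphism $D^\times\to\{\pm1\}$. So inner automorphisms preserve the order, and they
induce order preserving automorphisms of $\kappa\subset\RR$. Such an automorphism is the identity,
which proves (a). Commutators in $D^\times$ are positive, so a commutator in $E$ which lies in
$\kappa$ is a positive real number. Now (b) follows from Lemma \ref{lemma:roots}.
\end{proof}

\begin{example} \label{ex:heis}
Let $H$ be the discrete Heisenberg group, with a lexicographic order. Its group algebra $\RR[H]$ is
a noetherian domain of Gelfand--Kirillov dimension $4$. Order it by the sign of the coefficient of
the least element of the support. The value group of the natural valuation is then $H$.
So an admissible valuation need not be abelian, even under a polynomial growth assumption.
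\end{example}

\section{A descent theorem for differential extensions} \label{sect:2}

In this section, we prove the descent theorem and apply it to Weyl fields. The characteristic is
arbitrary.

\subsection{Differential extensions}

\begin{definition}
{\it A skew field $D$ is a simple differential extension of a skew subfield $K$ if it is generated,
as a skew field, by $K$ and an element $\partial$ such that $[\partial,K]\subset K$. It is a
differential extension of $K$ if it is obtained from $K$ by a finite chain of simple differential
extensions.}
\end{definition}

Since $\ad\partial$ is a derivation, it suffices to check that $[\partial,a]\in K$ for $a$ in a
set of generators of the skew field $K$.

\begin{example} \label{ex:towers}
The following are differential extensions of commutative fields.

1) The Weyl field $D_n(k)=\Frac A_n(k)$ over any field $k$. More generally, the skew field of
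fractions of any iterated differential polynomial ring $k[y_1;\delta_1]\cdots[y_n;\delta_n]$. This
includes the skew field of differential operators on a smooth irreducible variety in
characteristic $0$.

2) Any skew field generated by a central subfield $k$ and a finite dimensional solvable Lie
subalgebra $\g$ over $k$. Indeed, $\g$ has a chain of subalgebras, each of which is an ideal of
codimension $1$ in the next one.
\end{example}

\subsection{The descent theorem}

\begin{theorem} \label{thm:descent}
Let $D$ be a differential extension of $K$ and let $v$ be a valuation on $D$.

1) If $v_{|K}$ is abelian, then $v$ is abelian.

2) If $v$ has central residue field and $v_{|K}$ is strongly abelian, then $v$ is strongly abelian.
\end{theorem}

\begin{proof}
We may assume that the extension is simple, with generator $\partial$. We treat both statements
together. Set $\bar E=\Gamma$ in case 1), and $\bar E=E$ in case 2). In both cases, $\bar E$ is a
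quotient of $E$ and a central extension of $\Gamma$, and we must show that it is abelian.

For $\gamma\in\Gamma$, let $C(\gamma)$ be the set of $\delta\in\Gamma$ whose lifts to $\bar E$
commute with those of $\gamma$. This condition is independent of the lifts. The set $C(\gamma)$ is a
subgroup of the centralizer of $\gamma$, and it contains $\gamma$.

For $n\geq1$, set $R_n=K+K\partial+\cdots+K\partial^{n-1}$, and let $\Gamma_n$ be the group
generated by $v(R_n\setminus\{0\})$. The union of the $R_n$ is a homomorphic image of a
differential polynomial ring over $K$. So it is a noetherian domain with skew field of fractions $D$,
and $\Gamma=\bigcup_n\Gamma_n$. If $a\in K$, $P\in\partial^n+R_n$ and $Q\in\partial^m+R_m$, with
$n,m\geq1$, then
\begin{equation} \label{division}
[P,a]\in R_n,\qquad [P,Q]\in R_{n+m}=R_mP+R_n .
\end{equation}
The last equality is Euclidean division by $P$.

We prove by induction on $n$ that the preimage of $\Gamma_n$ in $\bar E$ is abelian. For $n=1$, this
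is the hypothesis. Assume that it holds for $n$, and that $\Gamma_{n+1}\neq\Gamma_n$. Then there is a
nonzero $P\in\partial^n+R_n$ such that $\gamma:=v(P)\notin\Gamma_n$. For nonzero $U,W\in R_n$, we have
$v(UP)\notin\Gamma_n$ and $v(W)\in\Gamma_n$. Hence
\begin{equation} \label{orth}
v(UP+W)=\min(v(U)\gamma,v(W))\qquad\text{for all }U,W\in R_n .
\end{equation}
Since $R_{n+1}=KP+R_n$, the group $\Gamma_{n+1}$ is generated by $\Gamma_n$ and $\gamma$. It therefore
suffices to prove that $\Gamma_n\subset C(\gamma)$.

Assume the contrary. Let $m\geq0$ be least such that $R_{m+1}$ contains a nonzero $Q$ with
$\delta:=v(Q)\notin C(\gamma)$. Then $m<n$. For any such $Q$, the elements $PQ$ and $QP$ have
different images in $\bar E$, hence different initial forms. By (\ref{nocancel}),
\begin{equation} \label{comm:value}
v([P,Q])\in\{\gamma\delta,\delta\gamma\}.
\end{equation}
In particular, $[P,Q]\neq0$ and $v([P,Q])\notin\Gamma_n$.

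If $m=0$, this contradicts the first part of (\ref{division}). So $m\geq1$ and
$v(K^\times)\subset C(\gamma)$. Multiplying $Q$ on the left by an element of $K^\times$, we may assume
that $Q\in\partial^m+R_m$. Write $[P,Q]=UP+W$, with $U\in R_m$ and $W\in R_n$. Since
$v([P,Q])\notin\Gamma_n$, formula (\ref{orth}) shows that $U\neq0$ and $v([P,Q])=v(U)\gamma$. By the
minimality of $m$, we have $v(U)\in C(\gamma)$, so $v(U)\gamma=\gamma v(U)$. Comparing with
(\ref{comm:value}), we get $\delta=v(U)\in C(\gamma)$, a contradiction.
\end{proof}

\subsection{Weyl fields and solvable Lie algebras}

Theorem \ref{thm:descent}, applied with $K$ commutative, gives:

\begin{theorem} \label{thm:weyl}
Let $D$ be a differential extension of a commutative field, e.g., a Weyl field $D_n(k)$ or the
skew field of fractions of $U(\g)$ for a finite dimensional solvable Lie algebra $\g$. Then every
valuation on $D$ is abelian, and every valuation on $D$ with central residue field is strongly abelian.
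\end{theorem}

\begin{example}
In the second statement, it is not enough that the residue ring be commutative. In $D_1(k)$,
set $\theta=x\partial_x$. Then $x\theta x^{-1}=\theta-1$, and $D_1(k)$ is the skew field of fractions
of a skew polynomial ring in $x$ over $k(\theta)$. The $x$-adic valuation has residue field
$k(\theta)$ and is not strongly abelian.
\end{example}

\section{Extension of admissible valuations} \label{sect:3}

In this section, we extend an admissible valuation over the algebraic closure of a central
subfield. We first extend it to a submultiplicative norm, and then extract a valuation from a direct
factor of the graded ring of this norm.

\subsection{Roots in ordered groups}

\begin{lemma} \label{lemma:group}
Let $\gamma_0$ be a central element of an ordered group $\Gamma$, and let $p$ be a prime. There is an
ordered group $\Gamma'\supset\Gamma$, generated by $\Gamma$ and a central element $\rho$ such that
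$\rho^p=\gamma_0$.
\end{lemma}

\begin{proof}
If $\gamma_0$ has a $p$th root in $\Gamma$, this root is central and we take $\Gamma'=\Gamma$.
Otherwise, let $\Gamma'$ be the quotient of $\Gamma\times\langle\rho\rangle$ by the relation
$\rho^p=\gamma_0$. For $g=\gamma\rho^i$, we have $g^p=\gamma^p\gamma_0^i\in\Gamma$. Declare that $g>1$
if $g^p>1$. This condition is invariant under conjugation and extends the order of $\Gamma$.
If $g^p=1$, then $p$ divides $i$, since $\gamma_0$ is not a $p$th power; so $g\in\Gamma$ and $g=1$.

For $\gamma,\delta\in\Gamma$, the element $(\gamma\delta)^p$ lies between $\gamma^p\delta^p$ and
$\delta^p\gamma^p$, as one sees by exchanging adjacent factors. Multiplying by a power of $\gamma_0$, we
find that for $g,h\in\Gamma'$, the element $(gh)^p$ lies between $g^ph^p$ and $h^pg^p$. So $g,h>1$
implies $gh>1$.
\end{proof}

\subsection{Norms}

Fix a valuation $v:D^\times\to\Gamma$ and an ordered group $\Gamma'\supset\Gamma$. A {\it norm} on a
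finite dimensional left $D$-vector space $V$ is a map $w:V\to\Gamma'\cup\{\infty\}$ for which there is
a basis $(e_i)$ such that $w(e_i)\neq\infty$ and
$$
w\Big(\sum_i d_ie_i\Big)=\min_i v(d_i)w(e_i)\qquad(d_i\in D).
$$
Such a basis is called {\it orthogonal}. The following lemma is classical for real valued norms
(\cite{GI}). We check that commutativity of $\Gamma'$ is not needed.

\begin{lemma} \label{lemma:basis}
Any two norms $w,w'$ on $V$ have a common orthogonal basis.
\end{lemma}

\begin{proof}
Let $(e_i)$ be orthogonal for $w$, numbered so that $\lambda=w(e_1)^{-1}w'(e_1)$ is the least of the
$w(e_i)^{-1}w'(e_i)$. Then $w'(x)\geq w(x)\lambda$ for all $x$. Let $(f_j)$ be orthogonal for $w'$,
numbered so that $e_1=\sum_jc_jf_j$ and $w'(e_1)=v(c_1)w'(f_1)$. Let $H$ be the span of the $f_j$,
$j\geq2$. For $x=de_1+h$ with $h\in H$, the first coordinate of $x$ in $(f_j)$ is $dc_1$. So
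$$
w'(x)\leq w'(de_1),\qquad w(x)\leq w'(x)\lambda^{-1}\leq w(de_1).
$$
By the ultrametric inequality, it follows that $w(x)=\min(w(de_1),w(h))$, and likewise for $w'$.

The restriction of $w'$ to $H$ is a norm. So is the restriction of $w$. Indeed, let $h_i$ be the
projection of $e_i$ to $H$ along $e_1$, for $i\geq2$. Then $w(h_i)\geq w(e_i)$, so
$$
w\Big(\sum_{i\geq2}d_ih_i\Big)\leq\min_{i\geq2}v(d_i)w(e_i)\leq\min_{i\geq2}v(d_i)w(h_i),
$$
and the opposite inequality between the outer terms is automatic. We conclude by induction on $\dim V$.
\end{proof}

\subsection{From norms to valuations}

Let $T\supset D$ be a skew field, of finite left dimension over $D$. Let $w$ be a norm on $T$ such
that $w(1)=1$ and $w(st)\geq w(s)w(t)$. We define the graded ring $\gr T$ and the initial forms
as for a valuation. If $\ini(s)\ini(t)\neq0$, then this product is $\ini(st)$ and $w(st)=w(s)w(t)$.
Otherwise $w(st)>w(s)w(t)$.

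\begin{proposition} \label{prop:factor}
Assume that $\gr T$ contains a nonzero central homogeneous idempotent $\eps$, such that the nonzero
homogeneous elements of $\eps\gr T$ form a group $E'$. Then $v$ extends to a valuation $v'$ on $T$ whose
group of initial forms is $E'$. The inclusion $E\to E'$ is multiplication by $\eps$.
\end{proposition}

\begin{proof}
Set $\Sigma=\{s\in T^\times\,|\,\eps\ini(s)\neq0\}$. This is a monoid containing $D^\times$, and
$\varphi(s)=\eps\ini(s)$ defines a surjective morphism $\Sigma\to E'$. We first prove that
\begin{equation} \label{ore}
\text{for any }b\in T^\times,\text{ there is }s\in\Sigma\text{ such that }sb\in\Sigma .
\end{equation}
The map $t\mapsto w(tb)$ is a norm on the left $D$-vector space $T$. Let $(t_i)$ be orthogonal for
this norm and for $w$ (Lemma \ref{lemma:basis}). For $t\neq0$, set $\lambda(t)=w(t)^{-1}w(tb)$.
Let $s=\sum_id_it_i\in\Sigma$. Then $\ini(s)$ is the sum of the $\ini(d_i)\ini(t_i)$ over the indices
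such that $v(d_i)w(t_i)=w(s)$. Since $\eps$ is central, $t_i\in\Sigma$ for at least one such index.
For this index,
$$
w(sb)\leq v(d_i)w(t_ib)=w(s)\lambda(t_i).
$$
So $\lambda$ attains a maximum on $\Sigma$, at one of the $t_i$. Call this element $s$. Choose
$e\in T$ with $\ini(e)=\eps$; then $e\in\Sigma$ and $w(e)=1$. If $sb\notin\Sigma$, then $w(esb)>w(sb)$,
while $es\in\Sigma$ and $w(es)=w(s)$. This contradicts maximality, and proves (\ref{ore}).

Thus $T^\times=\Sigma^{-1}\Sigma$ is the group of left fractions of $\Sigma$, and $\varphi$ extends
uniquely to a group morphism $T^\times\to E'$. Let $v'(b)$ be the value of $\varphi(b)$. Then $v'=w$ on
$\Sigma$, and $v'=v$ on $D$. Moreover,
\begin{equation} \label{strict}
v'(b)>w(b)\quad\text{if }b\in T^\times\setminus\Sigma .
\end{equation}
Indeed, take $s$ as in (\ref{ore}). We have $\eps\ini(s)\ini(b)=0$ and $\eps\ini(sb)\neq0$. So
$\ini(s)\ini(b)=0$, and $v'(b)=w(s)^{-1}w(sb)>w(b)$.

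Let $b,b'\in T^\times$. Applying (\ref{ore}) twice, we find $s\in\Sigma$ such that $a=sb$ and $a'=sb'$
both lie in $\Sigma$. Then
$$
v'(a+a')\geq w(a+a')\geq\min(w(a),w(a'))=\min(v'(a),v'(a')).
$$
Multiplying on the left by $v'(s)^{-1}$, we get $v'(b+b')\geq\min(v'(b),v'(b'))$. So $v'$ is a valuation.

Finally, let $a,a'\in\Sigma$ have the same value. If $\varphi(a)\neq\varphi(a')$, then $a-a'$ lies in
$\Sigma$ and has the same value as $a$. If $\varphi(a)=\varphi(a')$, then either $w(a-a')>w(a)$, or
$w(a-a')=w(a)$ and $a-a'\notin\Sigma$. By (\ref{strict}), $v'(a-a')>v'(a)$ in both cases. Hence the
kernel of $\varphi$ is $1+\m'$, where $\m'$ is the maximal ideal of $v'$.
\end{proof}

\subsection{Adjoining a central root}

\begin{proposition} \label{prop:step}
Let $v$ be an admissible valuation on $D$ and let $L\subset D$ be a central subfield. Let $f\in L[t]$
be a monic polynomial of degree $n>1$, of one of the following types:

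(I) $f$ has coefficients in $\cO$, and its reduction $\bar f$ has a simple root in an algebraic
closure of $\kappa$;

(II) $f=t^p-c$, where $p$ is prime and $c\in L^\times$.

If $T=D[t]/(f)$ is a skew field, with $t$ central, then $v$ extends to an admissible valuation on $T$.
\end{proposition}

\begin{proof}
For type (I), set $\Gamma'=\Gamma$ and $\rho=1$. For type (II), take $\Gamma'$ and $\rho$ as in
Lemma \ref{lemma:group}, with $\gamma_0=v(c)$. Define a norm on $T$ by
$$
w\Big(\sum_{i<n}d_it^i\Big)=\min_iv(d_i)\rho^i .
$$
It is submultiplicative, because $\rho$ is central and $w(t^n)\geq\rho^n$. The element $X=\ini(t)$ is
central of value $\rho$, and $\gr T=(\gr D)[X]/(F)$. Here $F=\bar f(X)$ for type (I), and
$F=X^p-\ini(c)$ for type (II). We now find an idempotent as in Proposition \ref{prop:factor}.

Assume that $f$ has type (I). Since $\kappa$ is central in $\gr D$, we have
$\gr T=\gr D\otimes_\kappa B$, where $B=\kappa[X]/(\bar f)$ is concentrated in value $1$. The
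polynomial $\bar f$ has an irreducible factor over $\kappa$ of multiplicity one. So $B$ has an idempotent
$\eps$ such that $\kappa'=\eps B$ is a field. Each homogeneous component of
$\eps\gr T=\gr D\otimes_\kappa\kappa'$ has the form $x\kappa'$ with $x\in E$. So its nonzero elements
are invertible.

Assume that $f$ has type (II) and $\rho\notin\Gamma$. The cosets $\Gamma\rho^i$, $0\leq i<p$, are
distinct. So the nonzero homogeneous elements of $\gr T$ are the $xX^i$ with $x\in E$, and they are
invertible. We take $\eps=1$ and $\kappa'=\kappa$.

Assume that $f$ has type (II) and $\rho\in\Gamma$. Choose $z\in E$ of value $\rho$. Then
$u=\ini(c)z^{-p}$ lies in $\kappa^\times$, so $z^p$ is central in $E$. By Definition \ref{def:adm} (b),
$z$ is central. Setting $Y=Xz^{-1}$, we get $\gr T=\gr D\otimes_\kappa\kappa[Y]/(Y^p-u)$. The
polynomial $Y^p-u$ is separable, and we find $\eps$ and $\kappa'$ as for type (I).

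In all cases, Proposition \ref{prop:factor} gives an extension $v'$. Its residue field $\kappa'$ is
central and has characteristic $0$. Its group $E'$ is generated by $E$ and by central elements,
so condition (b) for $E$ implies condition (b) for $E'$.
\end{proof}

\subsection{The extension theorem}

\begin{theorem} \label{thm:ext}
Let $v$ be an admissible valuation on $D$. Let $Z\subset D$ be a central subfield, with algebraic
closure $\bar Z$. If $D\otimes_Z\bar Z$ is a domain, then it is a skew field, and $v$ extends to an
admissible valuation on it.
\end{theorem}

\begin{proof}
For any field $Z\subset L\subset\bar Z$, the ring $D_L=D\otimes_ZL$ is a directed union of domains
which are finite dimensional over $D$. So it is a skew field. Consider the pairs formed by such an $L$
and the valuation ring of an admissible extension of $v$ to $D_L$, ordered by extension. Admissibility
is a condition on pairs of elements, so it is preserved under unions of chains. By Zorn's lemma,
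there is a maximal pair. Suppose that its field $L$ is not $\bar Z$.

A henselian valued field with algebraically closed residue field of characteristic $0$ and with
divisible value group is algebraically closed (see \cite{EP}). So the commutative valued field $L$ lacks
one of these three properties. In each case, we find an irreducible $f\in L[t]$ as in
Proposition \ref{prop:step}.

If $L$ is not henselian, there is a monic polynomial over $\cO_L$ whose reduction has a simple root
$\bar a$ in the residue field which does not lift to a root. Its monic irreducible factors have
coefficients in $\cO_L$. The factor $f$ whose reduction vanishes at $\bar a$ has degree $>1$ and type (I).

If the residue field of $L$ is not algebraically closed, let $f$ be a monic lift of an irreducible
polynomial of degree $>1$. It is irreducible of type (I).

If the value group of $L$ is not divisible, choose a prime $p$ and $c\in L^\times$ whose value is not a
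$p$th power in this group. Then $f=t^p-c$ is irreducible of type (II).

Let $L'\subset\bar Z$ be obtained by adjoining to $L$ a root of $f$. Then $D_{L'}=D_L[t]/(f)$, and
Proposition \ref{prop:step} contradicts maximality.
\end{proof}

\section{Valuations on enveloping fields} \label{sect:4}

In this section, all fields have characteristic $0$. We prove that admissible valuations on enveloping
fields are strongly abelian, first for semisimple Lie algebras and then in general.

\subsection{The semisimple case}

We use the following theorem. It comes from the action of the enveloping algebra on a Verma module by
differential operators on the big cell of the flag variety. We only need it for the generic central
character, where it goes back to \cite{GK}.

\begin{theorem} \label{thm:GK} (see \cite{GK,Co})
Let $\s$ be a semisimple Lie algebra with $N$ positive roots over an algebraically closed field $K$,
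and let $\chi$ be a character of the center of $U(\s)$. Then $U(\s)/U(\s)\ker\chi$ is a noetherian
domain, whose skew field of fractions is isomorphic to $D_N(K)$.
\end{theorem}

\begin{proposition} \label{prop:ss}
Let $\s$ be a semisimple Lie algebra over a field $k$. Every admissible valuation on
$D=\Frac U(\s)$ is strongly abelian.
\end{proposition}

\begin{proof}
Let $Z(\s)$ be the center of $U(\s)$, let $Z\subset D$ be its field of fractions, and let $K=\bar Z$.
The center of $U(\s\otimes_kK)$ is $Z(\s)\otimes_kK$, and the inclusion $Z(\s)\subset K$ defines a
character $\chi$ of it. The corresponding quotient of $U(\s\otimes_kK)$ is
$$
B=U(\s)\otimes_{Z(\s)}K\subset D\otimes_ZK .
$$
Any element of $D\otimes_ZK$ can be written both as $u^{-1}b$ and as $b'u'^{-1}$, with $b,b'\in B$ and
nonzero $u,u'\in U(\s)$. By Theorem \ref{thm:GK}, $B$ is a domain. Hence $D\otimes_ZK$ is a domain.

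By Theorem \ref{thm:ext}, $D\otimes_ZK$ is a skew field, and the valuation extends to an admissible
valuation on it. This skew field is $\Frac B\simeq D_N(K)$. By Theorem \ref{thm:weyl}, the extended
valuation is strongly abelian, and therefore so is its restriction to $D$.
\end{proof}

\subsection{Reduction to smaller Lie algebras}

Let $\g$ be a finite dimensional Lie algebra over a field $k$, with a distinguished nonzero central
element $c$. Set
$$
U_1(\g)=U(\g)/(c-1),\qquad D_1[\g]=\Frac U_1(\g).
$$
We identify $c$ with $1$, so that $k\subset\g\subset D_1[\g]$. The ordered monomials in a basis of a
complement of $k$ in $\g$ form a basis of $U_1(\g)$. Enveloping algebras and Weyl algebras are special
cases: $U(\g)=U_1(\g\oplus kc)$, and $A_n(k)$ corresponds to a Heisenberg algebra.

Conversely, let $K$ be a subfield of a skew field, and let $\h\supset K$ be a finite dimensional
$K$-subspace which commutes with $K$ and is closed under commutators. If the ordered monomials in a basis
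of a complement of $K$ in $\h$ are independent over $K$, then $\h$ generates a skew subfield isomorphic
to $D_1[\h]$.

\begin{proposition} \label{prop:red}
Assume that $\g/k$ has a nonzero abelian ideal. Then $D_1[\g]$ is a differential extension of a skew
field $D_1[\h]$, where $\h$ is a Lie algebra over a field $K\supset k$ such that
$\dim_K\h<\dim_k\g$.
\end{proposition}

\begin{proof}
{\it First case: $\g$ has an abelian ideal $\fa\supsetneq k$.}
Let $1,a_1,\ldots,a_l$ be a basis of $\fa$, and let $x_1,\ldots,x_m$ be a basis of a complement of $\fa$
in $\g$. The field $K=k(a_1,\ldots,a_l)\subset D_1[\g]$ is purely transcendental over $k$, and
$[\g,K]\subset K$. By the PBW theorem, the ordered monomials $x^\alpha$ are left independent over $K$.
So $R=\bigoplus_\alpha Kx^\alpha$ is a subring of $D_1[\g]$. It is filtered by $|\alpha|$, and its
associated graded ring is a commutative polynomial ring in $m$ variables over $K$.

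The space $K\g=K\oplus\bigoplus_iKx_i$ is closed under commutators. The map
$$
\pi:K\g\to\Der_k(K),\qquad y\mapsto(\ad y)_{|K},
$$
is left $K$-linear and preserves brackets. Let $\h$ be its kernel. This is an ideal of $K\g$, and a Lie
algebra over $K$ containing $K$. We have $\dim_K\h\leq m+1<\dim_k\g$. The description of the associated
graded ring of $R$ shows that the ordered monomials in a basis of a complement of $K$ in $\h$ are
independent over $K$. So $\h$ generates a copy of $D_1[\h]$.

After renumbering the $a_j$, row reduction gives a $K$-basis of the image of $\pi$ of the form
$$
\delta_i=\frac{\partial}{\partial a_i}+\sum_{j>s}c_{ij}\frac{\partial}{\partial a_j},
\qquad i=1,\ldots,s .
$$
The derivation $[\delta_i,\delta_j]$ lies in this image and kills $a_1,\ldots,a_s$, so it is zero.
Choose $y_i\in K\g$ with $\pi(y_i)=\delta_i$. Then $[y_i,\h]\subset\h$ and $[y_i,y_j]\in\h$. So
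adjoining $y_1,\ldots,y_s$ to $D_1[\h]$, one at a time, gives a chain of simple differential extensions.
Its last term contains $K\g$, hence equals $D_1[\g]$.

\medskip

{\it Second case: $\g$ has no such ideal.}
Let $\fb/k$ be a nonzero abelian ideal of $\g/k$. The center of $\fb$ is an abelian ideal of $\g$
containing $k$, so it equals $k$. Hence $\fb$ is a Heisenberg algebra. It generates a Weyl algebra
$A\subset U_1(\g)$, with canonical generators $q_1,\ldots,q_r,p_1,\ldots,p_r$, where $r\geq1$.

Let $A_{\leq2}$ be the space of elements of $A$ of degree $\leq2$. The map $a\mapsto(\ad a)_{|\fb}$
identifies $A_{\leq2}/k$ with the space of derivations of $\fb$ killing $1$. Let $x_1,\ldots,x_m$ be a
basis of a complement of $\fb$ in $\g$. We can then choose $\hat x_i\in A_{\leq2}$ such that
$x_i'=x_i-\hat x_i$ commutes with $\fb$. The space $\g+A_{\leq2}$ is a Lie algebra, and the centralizer of
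$\fb$ in it is
$$
\h=k\oplus kx_1'\oplus\cdots\oplus kx_m' .
$$
So $\h$ is a Lie algebra over $K=k$, of dimension $\dim\g-2r$.

We have $U_1(\g)=\bigoplus_\alpha Ax^\alpha$, and
$(x')^\alpha-x^\alpha\in\bigoplus_{|\beta|<|\alpha|}Ax^\beta$. So the ordered monomials $(x')^\alpha$ are
independent, and $\h$ generates a copy of $D_1[\h]$. Adjoining $q_1,\ldots,q_r,p_1,\ldots,p_r$, one at a
time, gives a chain of simple differential extensions ending with $D_1[\g]$.
\end{proof}

\subsection{The general case}

\begin{theorem} \label{thm:main}
Every admissible valuation on $D_1[\g]$ is strongly abelian. In particular, for any finite dimensional
Lie algebra $\g$ over a field of characteristic $0$, every admissible valuation on $\Frac U(\g)$ is
strongly abelian.
\end{theorem}

\begin{proof}
We argue by induction on $\dim_k\g$, for all fields $k$ simultaneously. If $\g/k$ has no nonzero abelian
ideal, it is semisimple (possibly zero). By Levi's theorem, $\g=k\oplus\s$ with $\s$ semisimple. Then
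$U_1(\g)=U(\s)$, and we apply Proposition \ref{prop:ss}.

Otherwise, take $\h$ as in Proposition \ref{prop:red}. The restriction of the valuation to $D_1[\h]$ is
admissible, hence strongly abelian by the induction hypothesis. We conclude by
Theorem \ref{thm:descent}, 2).
\end{proof}

\section{Orderings of enveloping algebras} \label{sect:5}

In this section, we apply Theorem \ref{thm:main} to natural valuations.

\subsection{Commutativity up to infinitesimals}

If $k$ is an ordered field, then $U(\g)$ and $A_n(k)$ have orderings: one may take the sign of the
leading coefficient in a PBW basis, for the degree lexicographic order on monomials. There are many
others, already for $A_1(\RR)$ (see \cite{MZ2,V}). The following theorem applies to all of them.

\begin{theorem} \label{thm:ord}
Let $A$ be a Weyl algebra, or the enveloping algebra of a finite dimensional Lie algebra, over any field.
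For any ordering of $A$, any nonzero $a,b\in\Frac A$ and any integer $N$, we have
$$
N\,|ab-ba|<|ab| .
$$
In other words, the graded ring of the natural valuation is commutative. In particular, the group of
archimedean classes is abelian.
\end{theorem}

\begin{proof}
An ordered ring has characteristic $0$. The ordering extends to $\Frac A$, and its natural valuation is
admissible by Proposition \ref{prop:natural}. By Theorem \ref{thm:main}, $v(ab-ba)>v(ab)$, which is the
stated inequality.
\end{proof}

\subsection{Description of the orderings}

Combining Theorem \ref{thm:ord} with the usual Baer--Krull argument, we extend to all dimensions the
reduction of orderings to valuations on which the classification in \cite{V} rests. Let $A$ be $A_n(\RR)$
or $U(\g)$, where $\g$ is a finite dimensional real Lie algebra, and set $d=2n$ or $d=\dim\g$ accordingly.
Let $\mathcal V$ be the set of strongly abelian valuations on $\Frac A$ which are trivial on $\RR$ and have
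residue field $\RR$.

\begin{corollary}
The natural valuation defines a surjection from the set of orderings of $A$ onto $\mathcal V$. The value
group $\Gamma$ of any $v\in\mathcal V$ is abelian, of rational rank $\leq d$. The fiber over $v$ is a
torsor under $\Hom(\Gamma,\{\pm1\})$, so it has at most $2^d$ elements.

If $A=A_n(\RR)$, or if $\g$ is solvable, then $\mathcal V$ consists of all the valuations which are
trivial on $\RR$ and have residue field $\RR$.
\end{corollary}

\begin{proof}
The natural valuation of an ordering lies in $\mathcal V$ by Theorem \ref{thm:ord}. The sign factors
through a character of $E$ which extends the sign of $\RR^\times$.

Conversely, let $v\in\mathcal V$ and let $\sigma:E\to\{\pm1\}$ be such a character. Call $a$ positive if
$\sigma(\ini(a))=1$. If $a,b$ are positive with different values, then $\ini(a+b)$ is $\ini(a)$ or
$\ini(b)$. If they have the same value, then $\ini(b)=u\ini(a)$ with $u>0$, and
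$\ini(a+b)=(1+u)\ini(a)$. So we get an ordering. The elements of $\m$ are infinitesimal for it, and
$\cO=\RR+\m$, so its natural valuation is $v$.

The group $E$ is abelian and $\Gamma$ is torsion free. So $-1$ is not a square in $E/\RR_{>0}$, and a
character $\sigma$ as above exists. Any two of them differ by an element of $\Hom(\Gamma,\{\pm1\})$.

The group $\Gamma$ is generated by $v(A\setminus\{0\})$. Let $a_1,\ldots,a_m\in A$ have multiplicatively
independent values. The $M^m$ monomials $a_1^{i_1}\cdots a_m^{i_m}$ with $0\leq i_j<M$ have distinct values,
so they are independent over $\RR$. They have filtration degree $O(M)$, so they lie in a space of dimension
$O(M^d)$. Hence $m\leq d$, and therefore $|\Hom(\Gamma,\{\pm1\})|\leq2^d$.

The last statement is Theorem \ref{thm:weyl}.
\end{proof}

\begin{remark} \label{rem:open}
Let $v$ be a valuation on $\Frac U(\g)$ with central residue field of characteristic $0$. By
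Lemma \ref{lemma:roots} and Theorem \ref{thm:main}, either $v$ is strongly abelian, or some
multiplicative commutator has as residue a root of unity different from $1$. Theorem \ref{thm:weyl} excludes
the second alternative when $\g$ is solvable or $\Frac U(\g)$ is a Weyl field. We do not know whether it
can occur for other $\g$. The only use of condition (b) in the extension of valuations is the last
case in the proof of Proposition \ref{prop:step}.

By Example \ref{ex:towers}, 2), the conclusion of Theorem \ref{thm:ord} also holds for all ordered
quotients of $U(\g)$ when $\g$ is solvable. We have not proved it for arbitrary ordered quotients when
$\g$ is semisimple.
\end{remark}

\end{document}
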